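# Self-Stabilizing Minimum Spanning Trees in Optimal Space and Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, asynchronous, loop-free, self-stabilizing algorithm for the minimum spanning tree (MST) of a rooted anonymous network. With $n$ nodes, diameter $D$, maximum degree $\Delta$ and polynomial weights, it uses $O(\log\Delta+\log\log n)$ bits per node and stabilizes in $\tilde O(D+\sqrt n)$ rounds. The best previous bounds were $O(\log n)$ bits and $O(n)$ rounds. We prove that the space is optimal up to a constant factor. The time matches a known lower bound up to polylogarithmic factors.

## 1. Introduction

A self-stabilizing algorithm recovers from an arbitrary initial configuration. Blin, Potop-Butucaru, Rovedakis and Tixeuil [1] gave such an algorithm for MST that is also *loop-free*: it keeps a spanning tree at all times while adapting to new weights. They asked whether the constant lower bound on space can be raised for MST.

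Korman, Kutten and Masuzawa [3] reduced the time to $O(n)$. As Elkin and Goldenfeld [4] note in 2026, all known small-memory self-stabilizing MST algorithms take $\Omega(n)$ time. Their own algorithm is fast and compact, but it is synchronous and not self-stabilizing.

| Algorithm | Bits per node | Rounds | Self-stabilizing | Loop-free |
|---|---|---|---|---|
| Blin et al. [1] | $O(\log n)$ | $O(n\lvert E\rvert)$ | yes | yes |
| Blin et al. [2] | $O(\log^2 n)$ | $O(n^2)$ | yes | no |
| Korman et al. [3] | $O(\log n)$ | $O(n)$ | yes | no |
| Elkin, Goldenfeld [4] | $O(\log^2 n)$ | $\tilde O(D+\sqrt n)$ | no | – |
| **This paper** | $O(\log\Delta+\log\log n)$ | $\tilde O(D+\sqrt n)$ | yes | yes |

Sublogarithmic space has been achieved before, at a large cost in time. Itkis and Levin [5] give general simulations on automata with constantly many bits and pointers, with overhead polynomial in $D$, $\Delta$ and $\log n$. A breadth-first search (BFS) tree can be built with $O(\log\Delta)$ bits in $O(Dn^2)$ rounds [6], or synchronously with $O(1)$ bits in $O(2^D)$ rounds [7].

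### Model

We use the state model of [1]. The graph $G$ is connected, has $n\ge2$ nodes, and has weights in $\{1,\dots,W\}$, not necessarily distinct. There is a distinguished root $r$, and there are no identifiers. A node knows the weight and both port numbers of each incident edge. A pointer to a neighbor therefore takes $O(\log\Delta)$ bits, and that neighbor can recognize it.

In each step an adversary activates a nonempty set of nodes. Each of them reads its neighbors' states and updates its own. A *round* is a minimal interval in which every node is activated or is at some moment unable to change its state. Rounds are finite (weak fairness).

*Space* is the size of a node's state, including its output pointer $\mathit{out}$. As usual, read-only inputs and the evaluation of a single transition are not charged.

An algorithm is a *loop-free self-stabilizing MST algorithm with stabilization time $T$* if the following hold from every initial configuration, with weights allowed to change between steps.

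* After $T$ rounds, the outputs form a spanning tree rooted at $r$ in every configuration.
* Whenever the weights have been fixed for $T$ rounds, the outputs form an MST, and they do not change until the weights do.

Nodes know the degree bound $\Delta$ and an integer $L\ge2$ with $n,W,\Delta<2^L$. These fix the register sizes. A *word* is $O(\log\Delta+\log L)$ bits, and $\tilde O$ hides a factor $\mathrm{poly}(L)$. Any valid $L=(\log n)^{O(1)}$ gives the bounds in the abstract.

### Results

**Theorem 1.** There is a deterministic loop-free self-stabilizing MST algorithm with space $O(\log\Delta+\log L)$ and stabilization time $(D+\sqrt n)\cdot\mathrm{poly}(L)$.

**Theorem 2.** For $n,W\ge4$ and $2\le\Delta<n$, the space complexity of self-stabilizing MST is $\Theta(\log\Delta+\log\log W)$. The lower bound holds even for randomized synchronous algorithms that stabilize with probability 1. The upper bound is attained by a deterministic loop-free polynomial-time algorithm that knows only $\Delta$ and $W$.

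Theorem 2 answers the question of [1]: on graphs of bounded degree, constant space suffices exactly when the weights are bounded. It also shows that Theorem 1 has optimal space when $W=n^{\Theta(1)}$.

For time, $\Omega(D)$ rounds are necessary by locality. Das Sarma et al. [8] proved that MST with $\mu$-bit messages needs $\Omega(\sqrt{n/(\mu\log n)})$ rounds on some graphs of diameter $O(\log n)$. A synchronous execution in our model can be simulated by electing a root and then sending states as messages. So no algorithm with polylogarithmic space improves the worst-case time of Theorem 1 by more than a polylogarithmic factor.

**Corollary 3.**

(a) A BFS tree can be built self-stabilizingly with $O(1)$ words per node in $\tilde O(D)$ rounds.

(b) Any self-stabilizing algorithm that converges to a fixed spanning tree can be made loop-free with $O(1)$ extra words and $\tilde O(D+\sqrt n)$ extra rounds.

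A generic loop-free transformation was first given in [9]. The new feature of (b) is its cost. Note also that [3] assumes identifiers where we, like [1], assume a root. We do not address electing a root within the same bounds, and we do not optimize constants or powers of $L$.

### Approach

The main difficulty is to build any shallow spanning tree quickly when a node cannot store a distance. In Section 3, small clusters of nodes store distance estimates jointly. Each cluster displays only a few consecutive bits of its estimate, at a scale that it adjusts. A slow audit permanently removes the ambiguity of these displays, and a contraction argument shows that they become exact where progress is needed. This is the main new technique.

Section 4 uses the tree to run synchronous algorithms repeatedly and install their results without loops. Section 5 gives a synchronous MST algorithm with $O(1)$ words per node. Section 6 proves Theorem 2.

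The algorithm is built in layers. An activated node acts in every layer, and no layer writes to an earlier one. We therefore analyze each layer from the time its inputs are correct. Unspecified choices among neighbors go to the lowest port.

## 2. Waves

We use a version of the tree wave protocol of [10]. On a fixed rooted tree, each node is *idle*, *busy* or *done*. A non-root node has three rules.

* If it is idle, its parent is busy and all its children are idle, it becomes busy and performs its *down action*.
* If it and its parent are busy and all its children are done, it becomes done and performs its *up action*.
* If its parent is not busy, it becomes idle.

The root follows the first two rules without the conditions on a parent, and becomes idle instead of done.

**Lemma 4.** On a tree of height $h$, after $O(h+1)$ rounds the execution consists of consecutive waves of $O(h+1)$ rounds each. In a wave, every node performs one down action, after its parent's, and then one up action, after its children's.

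*Proof.* While the parent of $v$ stays busy, $v$ moves only in the order idle, busy, done. If $v$ is idle, its children become idle within a round and stay idle, so $v$ becomes busy within two rounds. By induction on the height $j$ of its subtree, $v$ is done within $3(j+1)$ rounds. Hence the root starts and ends waves every $O(h+1)$ rounds.

When a node becomes busy, its children are idle. By induction on depth, in a wave started by the root every node becomes busy after its parent and finishes before its parent. At the end of this wave no node is busy, so no spurious actions occur afterwards. ∎

The root can thus run a program in which each instruction broadcasts $O(1)$ words and collects an aggregate such as an OR or a minimum. Our programs are endless loops whose body issues a bounded number of waves from any control state. After one possibly corrupted iteration, every iteration is executed from its beginning.

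## 3. A shallow spanning tree

**Proposition 5.** With $O(1)$ words per node, the network stabilizes in $\tilde O(D)$ rounds to a fixed spanning tree $B$, rooted at $r$, of height $O(LD)$. The algorithm does not read the weights.

### 3.1 Clusters

A non-root node is either *free* or a *member*. A member $v$ has a position $i(v)\in\{0,\dots,L-1\}$, a pointer $p(v)$, and two flags, *deep* and *firm*. At position 0 the two flags are the same bit. A deep member at position 0 is a *head* and has no pointer. The root is permanently a firm member at position $L-1$ with no pointer.

A *successor* of a member $v$ is a member at position $i(v)+1$ that points to $v$. A non-root member $v$ is *supported* if:

1. when $i(v)>0$, it is a successor of $p(v)$, and $p(v)$ is firm if $v$ is;
2. when $i(v)=0$ and $v$ is not a head, $p(v)$ is a firm member;
3. when $v$ is deep and $i(v)<L-1$, it has a deep successor.

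The rules are as follows.

* An unsupported member becomes free.
* A supported member becomes deep if its position is $L-1$ or it has a deep successor. It becomes firm if its position is positive and $p(v)$ is firm.
* A free node to which no member points *joins* a neighboring member $u$ that is firm or has $i(u)<L-1$. It points to $u$, takes position $i(u)+1 \bmod L$, and clears its flags.

**Lemma 6.** After $O(LD)$ rounds these variables stop changing. The pointers then partition the nodes into trees of height less than $2L$, rooted at $r$ and at the heads. Each head starts a descending path of $L$ deep nodes.

*Proof.* A *spell* is a maximal interval during which a member is unsupported. It ends by the end of the round after the one in which it starts. Consider a spell of $v$ that is not present initially. Members never lower flags or change position, so the spell starts in a step that ends another spell by freeing some node $u$. Either $u$ was a deep successor of $v$ (an *upward* cause), or $u=p(v)$ (a *downward* cause).

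Follow a chain of causes forward in time. After a downward cause, $u$ stays free while $v$ points to it, so freeing $v$ cannot be an upward cause. The chain therefore consists of upward causes followed by downward causes.

Upward causes decrease the position. Downward causes increase it, except when passing from a firm node to a non-firm node at position 0. They never pass from a non-firm node to a firm one, so this exception occurs at most once. A chain thus has at most $3L$ spells, and after $O(L)$ rounds no member is ever unsupported.

From then on, a member at position $L-1$ is firm within $O(L)$ rounds: the deep flag travels up to position 0 and the firm flag travels back. So every free neighbor of a member joins within $O(L)$ rounds. All nodes are members after $O(LD)$ rounds, and the flags settle $O(L)$ rounds later.

From any non-root node, fewer than $L$ pointers lead to position 0. That node is a head or points to a firm member. A firm member is $r$ or reaches a head in fewer than $L$ pointers. Condition 3 gives the descending paths. ∎

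Call these trees *clusters*, and regard $r$ as the head of its cluster. In every other cluster, mark the path that follows deep successors from the head. This path stores $O(1)$ integers of $L+O(1)$ bits, with bit $j$ at position $j \bmod L$. The head reads or writes a bit by a wave, so it performs arithmetic on these integers in $\mathrm{poly}(L)$ rounds.

### 3.2 Computing distances through windows

Two clusters are adjacent if an edge joins them. Let $\delta(C)\le D$ be the distance from $C$ to the root's cluster in this cluster graph. We compute $\delta$ by an approximate Bellman–Ford rule.

Put $c=2^{12}$ and $M=4c^2$. Each cluster holds a *record* $(X,\sigma)$, consisting of an integer estimate $0\le X<2^L$ and a *scale* $\sigma\in\{1,2,4,\dots,2^L\}$. The root's cluster always has $X=0$. Define the *window*
$$z(X,\sigma)=\lfloor X/\sigma\rfloor \bmod M .$$

A cluster repeats an *iteration*: an observation wave, the computation of a new record, and a publication wave.

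**Publication.** In its down action, each node displays $\log\sigma$ and $z(X,\sigma)$. It also displays two levels $i,i'\in\{0,\dots,L\}$, called *fast* and *slow*, and the windows $z(X,2^i)$ and $z(X,2^{i'})$. We say that the node *displays the record* $(X,\sigma)$, although it holds only these $O(\log L)$ bits.

**Observation.** Each node, in one step, reads its own display and those of its neighbors. Let $(X_u,\sigma_u)$ range over the records read by nodes of the cluster, and let $\sigma_{\max}$ be their largest scale. The iteration is *sighted* if every $\sigma_u$ lies in $[\sigma/c,c\sigma]$, and *blind* otherwise.

In a sighted iteration, let $e_u\in[-M/2,M/2)$ be congruent to $z(X_u,\sigma_u)-z(X,\sigma_u)$ modulo $M$, and put
$$y_u=\sigma_u\big(\lfloor X/\sigma_u\rfloor+e_u\big).$$
Then:

* **(D1)** $X_u$ is congruent modulo $M\sigma_u$ to an integer in $[y_u,y_u+\sigma_u)$.
* **(D2)** If $|X_u-X|\le c(\sigma+\sigma_u)$, then $X_u\in[y_u,y_u+\sigma_u)$.

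Fact (D1) is immediate. For (D2), the numbers $\lfloor X_u/\sigma_u\rfloor$ and $\lfloor X/\sigma_u\rfloor$ differ by at most $c^2+c+1<M/2$.

**Audit.** During its observation, a node with fast level $i$ *tests* each neighbor whose slow level is $i$. It raises an *alarm* if their windows at this level differ by something other than $-1$, $0$ or $1$ modulo $M$. An alarm implies $|X_u-X|>2^i$. Put $\alpha=2^{i+3}$ if some node of the cluster raised an alarm, and $\alpha=0$ otherwise.

**New record.** In a blind iteration, put $X'=X$ and $g=c\sigma$. In a sighted iteration, put
$$lo=\min_u(y_u+1),\qquad hi=\min_u(y_u+\sigma_u),$$
$$\gamma=\max_u\max\{|y_u-X|,\ |y_u+\sigma_u-X|\},\qquad g=2\gamma,$$
and let $X'$ be the point of $[lo,hi]$ nearest to $X$, clipped to $[0,2^L-1]$. The root's cluster keeps $X'=0$.

In both cases, $\sigma'$ is the least power of two that is at least
$$\max\{c,\ \sigma_{\max},\ \alpha,\ g\}/c,$$
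capped at $2^L$. A sighted iteration has $|X'-X|\le\min\{\gamma,2^L\}\le c\sigma'/2$. Hence every iteration satisfies
$$|X'-X|\le c\sigma'/2. \tag{1}$$

**Space.** The head broadcasts its own windows at the $O(1)$ scales in $[\sigma/c,c\sigma]$. It collects the extreme scales read, the alarm bit, and the least and greatest $e_u$ at each of these scales. This determines the new record. The root's cluster needs no long registers, because with $X=0$ the number $\gamma$ is a bounded multiple of a power of two.

**Scheduling the audit.** The fast level advances cyclically in every iteration. Whenever a node publishes a new slow level, it scans its ports in order and waits at each port until that neighbor has published $L+2$ times. The slow level advances cyclically when all nodes of the cluster have finished their scans.

To make publications countable, each node flips a bit whenever it publishes. A scanning node points to the neighbor it is watching and keeps a copy of that neighbor's bit. It takes the copy on arrival and counts each later update. A node publishes only when all its watchers have up-to-date copies. This condition holds within two rounds of its previous flip and stays true until its next flip. So Lemma 4 still applies, and an iteration takes at most $\tau=\mathrm{poly}(L)$ rounds.

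While $v$ watches $u$, node $u$ makes observations at all $L+1$ fast levels, and the slow level of $v$ is constant. Therefore **every edge is tested at every level once in every $\Delta\cdot\mathrm{poly}(L)$ rounds.**

### 3.3 Decoding becomes correct

**Lemma 7.** After $\Delta\cdot\mathrm{poly}(L)$ rounds, every sighted iteration has $X_u\in[y_u,y_u+\sigma_u)$ for all $u$. Consequently,
$$lo\le 1+\min_uX_u\le hi\le\min_u(X_u+\sigma_u),\qquad \gamma\le\max_u\big(|X_u-X|+\sigma_u\big). \tag{2}$$

*Proof.* Let $\|x\|_k$ be the distance from $x$ to the nearest multiple of $2^k$. Records $(X_1,\sigma_1)$ and $(X_2,\sigma_2)$ are *$k$-close* if $\|X_1-X_2\|_k\le c(\sigma_1+\sigma_2)$.

Fix an execution. The *live* records of a node are the one it displays and, between its observation and its next publication, the one it will publish. We mark the latter with a prime. An edge between two clusters is *$k$-clean* if each live record of one endpoint is $k$-close to each live record of the other.

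*A $k$-clean edge $uv$ stays $k$-clean.* Within a step, treat the observations one at a time and then the publications. A publication only removes a live record. An observation by $v$ adds $(X_v',\sigma_v')$. If the iteration is blind, then $X_v'=X_v$ and $\sigma_v'\ge\sigma_v$, so closeness is preserved.

Suppose the iteration is sighted, and $u$ displays $(X_u,\sigma_u)$. We claim that $\|X_u-X_v\|_k\le\gamma$. If $2^k$ divides $M\sigma_u$, this follows from (D1). Otherwise $M\sigma_u$ divides $2^k$. By closeness, some integer congruent to $X_u$ modulo $2^k$ lies within $c(\sigma_u+\sigma_v)$ of $X_v$. It has the same window as $X_u$, and (D2) applied to it proves the claim.

Thus $\|X_u-X_v\|_k\le\min\{\gamma,2^L\}\le c\sigma_v'/2$. By (1), $\|X_u-X_v'\|_k\le c\sigma_v'$. If $u$ has a second live record, (1) also gives $\|X_u'-X_v'\|_k\le c\sigma_v'+c\sigma_u'/2$. So the edge remains $k$-clean.

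*A test at level $i=k-4$ makes a $(k-1)$-clean edge $k$-clean.* Let $v$ test $u$. If it raises an alarm, then $c\sigma_v'\ge2^{k-1}$. This record is $k$-close to every record, so the edge is $k$-clean when $v$ publishes it.

Otherwise $\|X_u-X_v\|_k<2^{i+1}=2^{k-3}$, since $16$ divides $M$. Just before the test, $v$ has only one live record. By (1), each live record $(X,\sigma)$ of $u$ satisfies
$$\|X-X_v\|_k\le 2^{k-3}+c\sigma/2 .$$
If $c\sigma/2\ge2^{k-3}$, the right side is at most $c\sigma$. If not, it is at most $2^{k-2}$, which forces $\|X-X_v\|_k=\|X-X_v\|_{k-1}$. In both cases the records are $k$-close, so the edge was already $k$-clean.

Every edge between clusters is trivially 3-clean. By the audit schedule, all are $(L+1)$-clean after $\Delta\cdot\mathrm{poly}(L)$ rounds. Since $\|x\|_{L+1}=|x|$ for $|x|<2^L$, fact (D2) then applies across these edges. It also applies within a cluster, whose nodes all display the same record during an observation wave. ∎

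### 3.4 Convergence

We now work after the time given by Lemma 7.

**Lemma 8.** Every cluster has a sighted iteration in every $O(L\tau)$ rounds.

*Proof.* During consecutive blind iterations the scale does not decrease, so it changes at most $L$ times. Suppose it stays equal to $\sigma$ for $6\tau$ rounds. Each adjacent cluster observes it and thereafter publishes only scales at least $\sigma/c$. A subsequent iteration can then be blind only by reading a scale greater than $c\sigma$. But that would increase $\sigma$. ∎

The next lemma says that the scales become exact near a stationary estimate, provided that no estimate lies far below it.

**Lemma 9.** Let $C_0$ be a cluster, and let $\rho(C)$ denote distance from $C_0$ in the cluster graph. Suppose that throughout an interval $C_0$ displays only the estimate $x$, and every cluster $C$ displays only estimates at least $x-\rho(C)$. Then, apart from the first $\mathrm{poly}(L)$ rounds of the interval, all clusters with $\rho\le2$ display scale 1.

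*Proof.* Let $P(\Phi)$ say that every record displayed by a cluster at distance $\rho$ satisfies
$$X\le x+\Phi4^{\rho},\qquad \sigma\le\max\{1,\ \Phi4^{\rho}/16\}.$$
Statement $P(2^{L+4})$ always holds. Suppose that $\Phi\ge2$ and that $P(\Phi)$ holds for the rest of the interval. Consider a subsequent iteration of a cluster at distance $\rho$.

The lower bound in the hypothesis gives $|X-x|\le\Phi4^\rho$. Similarly, each observed record has $|X_u-x|\le\Phi4^{\rho+1}$. Hence
$$|X_u-X|\le5\Phi4^\rho,\qquad \sigma_{\max}\le\Phi4^\rho,\qquad \alpha\le40\,\Phi4^\rho .$$

If the iteration is sighted, (2) gives $g\le12\,\Phi4^\rho$. Allowing a factor 2 for rounding,
$$\sigma'\le\max\{1,\ 80\,\Phi4^\rho/c\}\le\max\{1,\ \Phi4^\rho/32\}.$$
If $\rho\ge1$, the cluster observes a record at distance $\rho-1$, so
$$X'\le hi\le x+2\Phi4^{\rho-1}=x+(\Phi/2)4^\rho .$$
For $C_0$ and for the root's cluster we have $X'\le x$ directly. Thus a sighted iteration produces a record that obeys the bounds of $P(\Phi/2)$.

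A blind iteration preserves those bounds, since it keeps $X$ and has $\sigma'\le\max\{\sigma,\Phi4^\rho/32\}$. By Lemma 8, $P(\Phi/2)$ holds after $O(L\tau)$ more rounds and for the rest of the interval. After $L+4$ halvings we reach $P(1)$, which gives $\sigma=1$ for $\rho\le2$. ∎

*Proof of Proposition 5.* Let $I_t$ say that clusters with $\delta<t$ display the estimate $\delta$, and all others display estimates at least $t$. Statement $I_0$ always holds. Assume that $I_t$ holds from now on. We show that $I_{t+1}$ holds permanently after $\mathrm{poly}(L)$ more rounds.

We use two facts. First, $\delta$ differs by at most 1 between adjacent clusters. Second, an iteration of a non-root cluster that reads only scale 1 is sighted and sets $X'=1+\min_uX_u$.

* Suppose $\delta(C)=t\ge1$. Apply Lemma 9 to an adjacent cluster $C_0$ with $\delta(C_0)=t-1$, taking $x=t-1$. Its hypothesis follows from $I_t$. Soon $C$ and its neighbors have scale 1 forever, and $C$ has estimate $t$ forever. For $t=0$ this case is trivial.
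* Suppose $\delta(C)>t$. All estimates read by $C$ are at least $t$, so $hi\ge t+1$. Since $X'\ge\min\{X,hi\}$, once its estimate exceeds $t$ it does so forever. It cannot stay equal to $t$ for more than $\mathrm{poly}(L)$ rounds, because Lemma 9 with $C_0=C$ and $x=t$ would then produce an iteration reading only scale 1.

After $(D+\Delta)\cdot\mathrm{poly}(L)$ rounds in total, every estimate equals $\delta$. By Lemma 9 all scales become 1, so every node displays $\delta \bmod M$.

A node is an *exit* if a neighbor displays a value one smaller modulo $M$. Exactly the non-root clusters contain exits. Each node computes from its children whether its subtree in the cluster contains an exit. An exit points to a neighbor witnessing that it is one. Any other non-root node points to a child whose subtree contains an exit, if there is one, and otherwise to its cluster parent. Within $4L$ hops these pointers reach $r$ or decrease $\delta$. They form a fixed spanning tree of height $O(LD)$.

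It remains to remove the additive $\Delta$ from the time. In parallel, run
$$e(r)=0,\qquad e(v):=\min\{\Delta,\ 1+\min_{u\sim v}e(u)\}.$$
This uses one word. By the usual induction on rounds, it stabilizes to $\min\{\Delta,\mathrm{dist}(r,v)\}$ in $O(D)$ rounds. A non-root node with $e(v)<\Delta$ takes as its $B$-parent a neighbor with smaller $e$. The other nodes use the pointers above. The result is again a spanning tree of height $O(LD)$. If $D<\Delta$, it is fixed after $O(D)$ rounds. Otherwise $D+\Delta\le2D$. ∎

## 4. Running synchronous algorithms

From now on $B$ is fixed and has height $h$, so $D/2\le h=O(LD)$. Let $a$ and $b$ be the bit lengths of $n$ and $h$. Put $s=2^{\lceil a/2\rceil}$, so that $\sqrt n<s\le2\sqrt n$. The numbers $a$ and $b$ fit in a word.

We repeatedly use *bit-serial evaluation*. Suppose integers are defined on a rooted tree by summing over children, as subtree sizes are, or by adding to the parent's value, as depths are. Their bits can be produced from the least significant upward, with one pass over the tree per bit. Each node keeps only its current bit and a carry of $O(\log\Delta)$ bits. Any requested bit is thus available at all nodes after at most $L$ passes.

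A *staged algorithm* is a list of $\mathrm{poly}(L)$ deterministic synchronous routines, called *stages*, using $O(1)$ words per node. We call their time steps *pulses*. We require the following.

* Nodes know their $B$-parent, $a$, $b$ and the stage number.
* Each stage starts simultaneously at all nodes, using only the results of the preceding stage and the inputs. The first stage starts from blank memory.
* The results of each stage stop changing within $Q(h+\sqrt n)$ pulses, for a known $Q=\mathrm{poly}(L)$.
* The final result is a set of pointers $f$ forming a spanning tree rooted at $r$, whatever weights were read.

**Lemma 10.** If $f$ is a spanning tree rooted at $r$, three waves on $B$ set $\mathit{out}=f$. No output changes if $\mathit{out}=f$ already. If $\mathit{out}$ is initially a spanning tree rooted at $r$, it is one throughout.

*Proof.* The first wave tests whether $\mathit{out}=f$. If not, each node sets $\mathit{out}$ to its $B$-parent in the down action of the second wave. It sets $\mathit{out}$ to $f$ in the up action of the third.

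At every moment there is a set $U\ni r$, closed under taking $B$-parents, whose nodes use their $B$-pointers. All other nodes use the pointers of one spanning tree: the old tree in the second wave, and $f$ in the third. From any node, the outputs follow that tree until they enter $U$, and then follow $B$ to $r$. ∎

**Proposition 11.** Every staged algorithm has an asynchronous implementation with $O(1)$ words per node that behaves as follows. From any configuration, after $\tilde O(D+\sqrt n)$ rounds it performs complete correct runs one after another. Each lasts $\tilde O(D+\sqrt n)$ rounds and ends by applying Lemma 10. If every stage needs only $Qh$ pulses, both bounds are $\tilde O(D)$.

Recomputation under a timer and clocks modulo 3 are known techniques [5, 11]. The proof implements them within our time and space bounds.

*Proof.* **Clocks.** Each node has a clock modulo 3, a *frozen* flag, and its current and previous simulated states. For neighbors $u,v$, let $d(u,v)\in\{-1,0,1\}$ represent the clock of $u$ minus that of $v$. An unfrozen node $v$ *ticks* if $d(u,v)\ge0$ for all neighbors $u$. It then simulates one pulse and increments its clock.

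Lift the clocks along $B$ to integers $t(v)$, with $t(v)-t(u)=d(v,u)$ on tree edges, so that a tick of $v$ increments $t(v)$. The *defect* $t(u)-t(v)-d(u,v)$ of an edge is unchanged by ticks and has absolute value at most $n$.

Suppose all defects are zero and no node is frozen. Then $\min t$ increases in every round and $\max t-\min t\le h$. Each node ticks at least $x-h$ times in $x$ rounds. Once all clocks have passed the initial maximum, the simulation is a true synchronous execution.

Defects can be checked without stopping the clocks. For a prime $q$, one wave gives each node $t(v)\bmod q$, up to a common shift. The node computes it from its parent's residue and updates it at each tick. A second wave tests all defects modulo $q$. We do this for the first $L$ primes, which have $O(\log L)$ bits. Their product exceeds $n$, so every nonzero defect is found.

**Timer.** Alongside the current stage, the simulated system runs empty waves on $B$. The root raises a *beat* flag whenever one ends. With zero defects and no frozen nodes, this happens every $O(h)$ rounds. Starting from the all-idle state, each such wave takes at least $h$ pulses.

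Put $m=\max\{0,\lceil a/2\rceil-b\}$. Then $m\le\min\{n,L\}$, and
$$\max\{h,s/2\}\le2^mh\le\max\{h,s\}.$$
We keep a counter modulo $(4Q+1)2^m$. Its low $m$ bits are stored on $m$ distinct nodes, and the rest is stored at $r$. These nodes are numbered one at a time: one wave finds the subtrees containing an unnumbered node, and another descends by lowest ports to such a node.

**Controller.** Using asynchronous waves on $B$, the root repeats the following.

1. Check that all defects are zero and no node is frozen.
2. Compute $a$ and $b$ by bit-serial evaluation. Number the counter nodes afresh, leaving their counter bits intact. The numbering is the same every time.
3. If the beat flag is raised, lower it and increment the counter.
4. If the check failed or the counter overflowed, end the stage. If it was the last stage, apply the waves of Lemma 10. Then *restart* with the cyclically next stage.

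A restart takes three waves. The first freezes all nodes. The second zeroes the clocks and the counter, resets the empty waves and the beat flag, and initializes the new stage. The third unfreezes all nodes.

An iteration of this loop takes $\tilde O(h)$ rounds. While the check passes, the counter advances every $\tilde O(h)$ rounds. So, from any state, a restart occurs within $\tilde O(2^mh)=\tilde O(D+\sqrt n)$ rounds.

After a complete restart the check always passes. Before the next restart, every node simulates at least
$$(4Q+1)2^mh-h\ \ge\ Q(h+\sqrt n)$$
pulses. Within $\mathrm{poly}(L)$ restarts the first stage begins, and all runs from then on are correct. For the last assertion of the proposition, take $m=0$. ∎

## 5. A staged MST algorithm

**Proposition 12.** There is a staged algorithm that returns an MST whenever the weights are fixed during its run.

We follow the two-phase plan of Garay, Kutten and Peleg [12]. The second phase uses time slots on a shallow tree, as in [4]. The added difficulty is that a node cannot store a name, a weight or a slot number.

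### 5.1 Names computed on demand

Give each node its Strahler rank in $B$. A leaf has rank 0. An internal node takes the largest rank of a child, plus one if that rank occurs at least twice. A node of rank $j$ has at least $2^j$ nodes in its subtree, so ranks are less than $L$. Each node has at most one child of its own rank.

The *name* of $v$ lists two $L$-bit numbers for each rank $j$:

* the number of nodes of rank $j$ on the path from $r$ to $v$;
* the port by which this path enters its first node of rank $j$, taken at that node's parent, or 0 if there is no such edge.

These data determine the path, so names are distinct strings of $2L^2$ bits. Names are never stored. Any specified bit is computed at all nodes in $O(L)$ stages, by bit-serial evaluation or by copying a port number down $B$.

### 5.2 Merging fragments

The pointers $f$ form a rooted forest, initially with no edges. Its trees are *fragments*. The *label* of a fragment is the name of its root. We use two operations, implemented in Sections 5.3 and 5.4.

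* **Or:** each node holds a bit and learns the OR over its fragment.
* **Path:** given at most one selected node per fragment, mark it and its $f$-ancestors.

A *sweep* starts with some fragments declared *active* and has three parts.

1. Each node finds a lightest incident edge leaving its fragment, if it has one. For each bit position, an Or spreads that bit of the label. The node compares it with its neighbors' bits and keeps a pointer to the lightest edge across which it has seen a difference.

2. Each active fragment selects, among its nodes with such an edge, the one with the least pair (weight, name). The bits are processed from the most significant. An Or tells whether a surviving candidate has a 0, in which case the candidates with a 1 withdraw. A fragment with no candidate spans $G$ and becomes inactive.

3. Go twice through all pairs consisting of a bit position $j$ and a value $\beta\in\{0,1\}$, performing a *merge step* for each. An active fragment *moves* if bit $j$ of its label is $\beta$, and the fragment across its selected edge is inactive or has a different bit $j$. A moving fragment uses Path to reverse the pointers between its root and its selected node. That node then points along the selected edge. Every fragment formed by merging is inactive.

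A sweep consists of $\mathrm{poly}(L)$ local steps, name-bit computations, Ors and Paths.

**Lemma 13.** Whatever weights are read, $f$ remains a forest, and every initially active fragment that does not span $G$ takes part in a merge. With fixed weights, the forest remains contained in an MST.

*Proof.* An active fragment is unchanged since the sweep began, so its selected edge still leaves it. Moving fragments attach only to fragments that do not move in that step. Hence no cycle forms.

An active fragment and its target cannot both remain active throughout the first pass of part 3, because their labels differ in some bit. If the fragment is still active after that pass, its target is inactive. It then merges during the second pass.

For fixed weights, add the edges of a merge step one at a time. When an edge is added, its moving fragment is still a component of the forest, and the edge is a lightest one leaving that component. By the cut property, the enlarged forest lies in an MST. ∎

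### 5.3 First phase

Perform $L$ sweeps in which the active fragments are those of height less than $s$. This is tested by bit-serial evaluation of the $f$-depths and an Or.

A moving fragment has diameter less than $2s$, so a merge step increases the largest height by at most $2s$. There are $O(L^3)$ merge steps, so all heights stay $\tilde O(\sqrt n)$. Or and Path can therefore be performed directly along $f$.

A fragment of height at least $s$ never moves, and its height never decreases. Consider a non-spanning fragment of height less than $s$ at the end of a sweep. By Lemma 13, it is a union of at least two such fragments from the start of the sweep. After $j$ sweeps it therefore has at least $2^j$ nodes.

Since $2^L>n$, the phase ends either with a single fragment or with all fragments of height at least $s$. A pass over $B$ tells which. In the first case we keep the direct implementation of Or and Path. In the second case we use the implementation below.

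### 5.4 Second phase

Call the current fragments *blocks*, and save a copy of their pointers. There are $K\le n/s\le\sqrt n$ blocks, each of diameter $\tilde O(\sqrt n)$.

**Block processors.** Using subtree heights capped at $L$, mark a descending path of $\min\{s,L\}$ nodes from each block root. Since $\log n=O(\min\{s,L\})$, this path can store $O(1)$ integers of $O(\log n)$ bits. The block root performs arithmetic on them in $\mathrm{poly}(L)$ pulses.

**Numbering the blocks.** Let $N(v)$ be the number of block roots in the $B$-subtree of $v$. For a node with $N(v)>0$, let $v_1,v_2,\dots$ be its children with $N>0$, in port order. Define
$$Y(r)=0,\qquad Y(v_1)=Y(v)+[v\text{ is a block root}],\qquad Y(v_{j+1})=Y(v_j)+N(v_j).$$
This numbers the block roots $0,\dots,K-1$ in preorder.

Evaluate $N$ and $Y$ bit-serially, with each node keeping its own carries. The parent relays the current bits of $Y(v_j)$ and $N(v_j)$ to $v_{j+1}$, addressing it with one pointer. The chain of dependencies leading to a node passes through its ancestors and their earlier siblings with $N>0$. These siblings have disjoint subtrees, so there are at most $K$ of them. Each pass thus takes $O(h+K)$ pulses.

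Each block stores its number, the value $K=N(r)$, and the $B$-depth of its root, receiving them one bit at a time.

**Exchanges.** In an *exchange*, every block sends a message of $\lambda=O(a)$ bits to all blocks. Divide time into frames of $\mathrm{poly}(L)$ pulses, long enough for a constant number of arithmetic operations. Block processors count the frames.

In each frame, every node sends its $B$-parent the OR of the bits just received from its children and any bit that it injects. The root sends the resulting stream back down $B$, one level per frame.

The block with number $y$, whose root has depth $d$, injects bit $j$ of its message in frame
$$\lambda y+j+2^b-d\qquad(0\le j<\lambda).$$
This bit reaches $r$ in frame $\lambda y+j+2^b$, so distinct bits never collide. It reaches depth $d'$ exactly $d'$ frames later. Every block therefore hears all messages in order, knows their senders, and can process them one at a time. An exchange takes $\tilde O(h+K)$ pulses.

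**Implementing Or and Path.** Call an $f$-edge a *link* if it is not an edge of a saved block tree. Contracting the blocks turns each fragment into a rooted tree of blocks. Each block other than the top one has exactly one node whose $f$-pointer is a link.

Each block learns the number $A_0$ of its parent block, and a top block uses its own number. To do this, the numbers are broadcast inside the blocks bit by bit, read across the links, and returned to the block roots.

Perform $L$ exchanges, numbered from 0. In exchange $j$, each block sends $A_j$ and takes as $A_{j+1}$ the value sent by block $A_j$. Then $A_j$ is its $2^j$-th ancestor, or the top block if there is no such ancestor. In particular, $A_L$ identifies its fragment.

For Or, each block first computes its internal OR. In one more exchange it sends this bit together with $A_L$. It combines the bits that come with its own value of $A_L$ and broadcasts the result internally.

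For Path, initially mark the blocks containing selected nodes, and include the marks in the $L$ exchanges. In exchange $j$, a block becomes marked if a marked block names it as $A_j$. After this exchange, exactly the ancestor blocks at distance less than $2^{j+1}$ are marked. At the end, mark the selected nodes and each node $f(v)$ for which $(v,f(v))$ is a link and $v$ lies in a marked block. Propagating these node marks along $f$ inside the blocks marks exactly the required paths.

Both operations use $\mathrm{poly}(L)$ stages of $\tilde O(h+\sqrt n)$ pulses and $O(1)$ words per node.

**Completion.** Perform $L$ more sweeps with all fragments active. By Lemma 13, each sweep at least halves the number of fragments until one remains. Use Path to reroot that fragment at $r$. The result is always a spanning tree, and it is an MST if the weights were fixed. This proves Proposition 12. ∎

*Proof of Theorem 1.* Combine Propositions 5, 11 and 12. The tree $B$ and the timing bounds do not depend on the weights. After the first correct run the output is a spanning tree, and Lemma 10 keeps it one forever. Once the weights are fixed, every complete run computes the same MST, because $B$ is fixed and the staged algorithm is deterministic. The first such run installs this tree, and later runs change no output. ∎

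*Proof of Corollary 3.* For (a), synchronous flooding from $r$ builds a BFS tree in one stage of $O(h)$ pulses. Apply Proposition 5 and the last assertion of Proposition 11.

For (b), run the given algorithm. Assign weight 1 to the edges it currently selects and weight 2 to the others, and run Theorem 1 on these changing weights. When the given algorithm converges, its tree is the unique MST. ∎

## 6. The exact space complexity

*Proof of Theorem 2.* **Lower bound.** In a tree, a node of degree $\Delta$ may have to output any of its ports, depending on where the root is. This requires $\log_2\Delta$ bits.

For the dependence on $W$, we adapt the counting argument that Blin, Feuilloley and Le Bouder [13] applied to identifiers. Suppose nodes have $S$ states. Fix an $n$-cycle with its root and ports, and choose two disjoint edges $e,e'$. Give all other edges weight 1.

The *type* of a weight $x$ describes how the endpoints of $e$ behave when $e$ has weight $x$. For each endpoint and each triple of states of it and its two neighbors, the type lists the next states that have positive probability. There are at most $2^{2S^4}$ types.

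If $2^{2S^4}<\lfloor W/2\rfloor$, two even weights $x<x'$ have the same type. Give $e'$ weight $x+1$, and consider the two instances in which $e$ has weight $x$ or $x'$. Their MSTs are unique and different: the first omits $e'$ and the second omits $e$.

The synchronous executions on these instances are finite Markov chains with the same possible transitions. They therefore share a closed communicating class. Started in that class, each chain visits all its configurations infinitely often with probability 1. These configurations must then output the MST of both instances, a contradiction.

Hence $2S^4\ge\log_2\lfloor W/2\rfloor$, so $\log S\ge\frac14\log\log W-O(1)$. Together the two bounds give $\Omega(\log\Delta+\log\log W)$.

**Upper bound.** This is in the spirit of the general simulation in [5], but a direct proof is short. We use the algorithm of Datta, Devismes, Johnen and Larmore [6]. It needs $O(\log\Delta)$ bits and no knowledge of $n$. After $O(Dn^2)$ rounds, every non-root node always points to a neighbor closer to $r$.

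Let $r$ have label 0, and let every other node repeatedly take that neighbor's label plus one modulo 3. The labels converge to the distances modulo 3. Choosing the lowest-port neighbor with the preceding label gives a fixed BFS tree $B$.

The root now runs Prim's algorithm by waves on $B$. Flags describe a set $U$ that always contains $r$. In one iteration, each node outside $U$ with a neighbor in $U$ chooses a lightest edge into $U$. Bitwise elimination, as in Section 5.2, retains the candidates of least weight. A descent through $B$ by lowest ports selects one of them. It joins $U$ and sets $f$ to its chosen edge. If there is no candidate, then $U$ contains every node. The root then applies the waves of Lemma 10 and resets $U$ to $\{r\}$.

From any state, a reset occurs within $O(n)$ iterations. Every later run produces a spanning tree, and with fixed weights it always produces the same MST. Lemma 10 gives loop-freedom. A node stores $O(1)$ pointers and flags and one index into a weight. The space is $O(\log\Delta+\log\log W)$, and the time is $O(Dn^2+Dn\log W)$. ∎
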